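\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\sthom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\stend}{\operatorname{\underline{End}}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Soc}{\operatorname{soc}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\rank}{\operatorname{rank}\nolimits}
\newcommand{\length}{\operatorname{length}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\Char}{\operatorname{char}\nolimits}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
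\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Syzygies of the simple module]{Two characterizations of the syzygies of the simple module over quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantum complete intersections $A^c_q$ on any number $c \ge 2$ of generators. Over an algebraically closed field, we prove that a module of constant Jordan type with a single nonprojective block is a syzygy of the simple module, up to free summands. We then reach the same conclusion, over any field, for every module whose stable endomorphism ring is one-dimensional.
\end{abstract}

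\maketitle

\section{Introduction}\label{sec:intro}

Over an elementary abelian $p$-group of rank at least two, the syzygies of the trivial module can be recognized in several ways. Dade showed in \cite{Dade} that they are the indecomposable endotrivial modules. Endotrivial modules are in turn those of stable constant Jordan type $[1]$ or $[p-1]$, by Carlson, Friedlander and Pevtsova \cite{CFP}, and also those with a one-dimensional stable endomorphism ring, by Carlson \cite{Carlson}. Benson proved in \cite{Benson} that no other stable constant Jordan type consists of a single block. These results were obtained with the help of tensor products of modules, as were Talian's results on supermodules in \cite{Talian1, Talian2}.

The quantum complete intersection $A^c_q$, whose $c$ generators $q$-commute and have vanishing $n$th powers, is in general not a Hopf algebra. It does have rank varieties \cite{BEH}, and Bergh, Erdmann and Jorgensen developed a theory of constant Jordan type for it in \cite{BEJ}. They suggested that the classification of the modules of stable type $[1]$ or $[n-1]$ should carry over, and established the following case \cite[Theorem 4.9]{BEJ}. If $c=2$ and the field is infinite, then an indecomposable nonprojective module is a syzygy of the simple module if and only if it has all three of these properties:

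(a) its stable Jordan type is constant, and equal to $[1]$ or $[n-1]$;

(b) its stable endomorphism ring is one-dimensional;

(c) it is isomorphic to its twists by two specific diagonal automorphisms.

We show that for every $c \ge 2$, either one of (a) and (b) is enough. Over an algebraically closed field, (a) alone characterizes the syzygies of the simple module, and the stable constant Jordan types $[2], \dots, [n-2]$ do not occur. This is the generalization anticipated in \cite{BEJ}. Over an arbitrary field, (b) alone characterizes the same modules. In particular, the theorem of \cite{BEJ} holds for all $c \ge 2$ and all fields, with (a) and (c) deleted. The two characterizations are combined in Theorem \ref{thm:main}. Examples at the end show that the first can fail over a field that is not algebraically closed, and that the second can fail for other values of $q$.

Section \ref{sec:varieties} lists the results on varieties that we use. In Section \ref{sec:oneblock} we treat modules with one nonprojective block, by means of a rank two vector bundle on the projective line. In Section \ref{sec:twists} we study the cohomology of the family of all diagonal twists of a module. This is applied in Section \ref{sec:stableend}, where the main step is to prove that (b) forces all these twists to be isomorphic.

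\section{Rank varieties and support varieties}\label{sec:varieties}

Fix a field $k$ and integers $n,c \ge 2$. Put $n'=n$ if $\Char k=0$, and $n' = n/\gcd(n, \Char k)$ otherwise. We assume that $k$ contains a primitive $n'$th root of unity $q$, and write
$$A = A^c_q = k \langle x_1, \dots, x_c \rangle / \left( x_i^n, \ x_ix_j-qx_jx_i \ (i<j) \right).$$
This algebra is local and selfinjective, with radical $\ra = (x_1, \dots, x_c)$ and simple module $k$. Modules are finite dimensional left modules unless we say otherwise. By the syzygies of $M$ we mean the modules $\Omega^i(M)$ for all $i \in \mathbb{Z}$.

Since $n/n'$ is either $1$ or the characteristic, commuting variables $L$ and $R$ satisfy
\begin{equation}\label{eq:product}
\prod_{j=0}^{n-1} (L-q^jR) = L^n-R^n .
\end{equation}
Hence the Gaussian binomial coefficients $\binom{n}{j}_q$ vanish for $0<j<n$, and
\begin{equation}\label{eq:binomial}
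(X+Y)^n = X^n+Y^n \quad \text{whenever } XY=qYX.
\end{equation}

For $0 \neq \lambda \in k^c$, put $u_{\lambda} = \sum \lambda_i x_i$. Then $k[u_{\lambda}] \simeq k[u]/(u^n)$, and $A$ is free over this subalgebra; see \cite[Section 2]{BEJ}. A module $M$ has \emph{constant Jordan type} if the sizes of the Jordan blocks of $u_{\lambda}$ on $M$, counted with multiplicities, do not depend on $\lambda$. The blocks of size less than $n$ are called \emph{nonprojective}. For $1 \le a \le n-1$, the module has \emph{stable constant Jordan type} $[a]$ if every $u_{\lambda}$ has exactly one nonprojective block, of size $a$. In this case $\Omega^i(M)$ has stable constant Jordan type $[a]$ for even $i$, and $[n-a]$ for odd $i$.

The \emph{rank variety} $\V^r(M) \subseteq k^c$ consists of the origin and the points $\lambda \neq 0$ for which $M$ is not free over $k[u_{\lambda}]$. The following facts hold when $k$ is algebraically closed, and they are also valid for $c=1$.

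\medskip

(V1) (Dade's Lemma, \cite[Theorem 2.6]{BEH}.) A module $M$ is free if and only if $\V^r(M) = \{0\}$.

(V2) (\cite{BeO, Oppermann}; see \cite[Section 2]{BE}.) There is a polynomial subalgebra $H = k[\eta_1, \dots, \eta_c]$ of $\HH^*(A)$, with each $\eta_i$ of degree two, over which $\Ext_A^*(M,N)$ is finitely generated for all $M$ and $N$. Let $\V(M,N) \subseteq k^c$ be the support of this $H$-module. The \emph{support variety} of $M$ is the cone
$$\V(M) = \V(M,M) = \V(M,k) = \V(k,M),$$
and $\V(M,N) \subseteq \V(M) \cap \V(N)$.

(V3) (\cite[Section 3]{BE}.) With the $\eta_i$ chosen as in \cite{BE}, the variety $\V(M)$ is the image of $\V^r(M)$ under the map $\lambda \mapsto (\lambda_1^n, \dots, \lambda_c^n)$.

(V4) (\cite[Proposition 4.3]{EHSST}.) For $\zeta \in H$ of degree two, define $M_{\zeta}$ by a triangle
$$\Omega^2(M) \xrightarrow{\zeta} M \to M_{\zeta} \to \Omega^1(M)$$
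in the stable category. Then $\V(M_{\zeta})$ is the set of zeros of $\zeta$ in $\V(M)$.

\section{Modules with one nonprojective block}\label{sec:oneblock}

Throughout this section, the field $k$ is algebraically closed. We begin by attaching line bundles to a module with one nonprojective block, following the construction used for elementary abelian groups by Benson and Pevtsova \cite{BensonPevtsova}.

Let $s_1, \dots, s_c$ be homogeneous coordinates on $\PP^{c-1}$, and write $M(j)$ for the sheaf $M \otimes_k \OO(j)$. The operator $\theta = \sum s_ix_i$ maps $M(j)$ to $M(j+1)$, and $\theta^n=0$. We obtain a complex $C(M)$ with
$$C^{2j}(M) = M(nj), \qquad C^{2j+1}(M) = M(nj+1),$$
whose differential is $\theta$ in even degrees and $\theta^{n-1}$ in odd degrees. If $M$ has constant Jordan type, then all powers of $\theta$ have constant rank. The cohomology sheaves of $C(M)$ are then vector bundles, and their formation commutes with pullback. They vanish when $M$ is free. When $M$ has stable constant Jordan type $[a]$ they are line bundles, and we define integers $\ell_j(M)$ by
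$$\mathcal{H}^j(C(M)) \simeq \OO(\ell_j(M)).$$

\begin{lemma}\label{lem:degrees}
If $M$ has stable constant Jordan type $[a]$, then
$$\ell_1(M) = \ell_0(M)+a, \qquad \ell_{j+2}(M) = \ell_j(M)+n, \qquad \ell_j(\Omega^i(M)) = \ell_{j-i}(M)$$
for all $i,j \in \mathbb{Z}$. In particular, the integer $i$ is determined by $\ell_0(\Omega^i(k))$.
\end{lemma}

\begin{proof}
Consider the subbundle $\Ker \theta^a$ of $M(0)$. Its inclusion into $\Ker \theta^{n-1}$ gives a map to $\mathcal{H}^1(C(M))(-1)$, and $\theta^{a-1}$ gives a map to $\mathcal{H}^0(C(M))(a-1)$. At a point $\lambda$, write $M = N \oplus F$ over $k[u_{\lambda}]$, where $N$ is the block of size $a$ and $F$ is free. The fibre of $\Ker \theta^a$ is $N \oplus u_{\lambda}^{n-a}F$, and on it both maps are surjective with kernel $u_{\lambda}N \oplus u_{\lambda}^{n-a}F$. The two line bundles are therefore isomorphic, which is the first formula.

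The second formula is clear. For the third, apply the exact functor $C(-)$ to a short exact sequence with free middle term. The first two formulas show that $\ell_j(M)$ is strictly increasing in $j$, and the last assertion follows.
\end{proof}

Now let $c=2$. We write $x,y$ for the generators and $s,t$ for the coordinates, so that $\theta = sx+ty$. On a second projective line, with coordinates $z_1,z_2$, define
$$D^{2j}(M) = M(j) \oplus M(j-1), \qquad D^{2j+1}(M) = M(j) \oplus M(j),$$
with maps, acting on columns,
$$d^{2j} = \begin{pmatrix} x & -q^{-1}z_2y^{n-1} \\ y & z_1x^{n-1} \end{pmatrix}, \qquad
d^{2j+1} = \begin{pmatrix} z_1x^{n-1} & z_2y^{n-1} \\ -qy & x \end{pmatrix}.$$
The relations in $A$, together with $q^n=1$, show that $D(M)$ is a complex. We compare it with $C(M)$ along the finite flat morphism $\pi \colon \PP^1 \to \PP^1$ given by $(s:t) \mapsto (s^n:t^n)$.

\begin{lemma}\label{lem:ranktwo}
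Suppose that $c=2$ and that $M$ has stable constant Jordan type $[a]$. Then for every $j$ there is an exact sequence
$$0 \to \OO(\ell_{j-1}(M)-1) \to \pi^* \mathcal{H}^j(D(M)) \to \OO(\ell_j(M)) \to 0.$$
The surjection is induced by a chain map $\rho \colon \pi^*D(M) \to C(M)$ with $\rho^0(m,0)=m$ for $m \in M$.
\end{lemma}

\begin{proof}
We first compute in the domain $k \langle X,Y \rangle/(XY-qYX)$, with $\theta = X+Y$ and $\theta' = X+qY$. There is a homogeneous element $w$ of degree $n-2$ with $\theta^{n-1} = Y^{n-1}+wX$. By \eqref{eq:binomial},
\begin{align*}
\theta w X &= \theta^n - \theta Y^{n-1} = (X^{n-1}-q^{-1}Y^{n-1})X, \\
\theta^{n-1}X &= \theta^n - \theta^{n-1}Y = (X^{n-1}-qwY)X,
\end{align*}
and we may cancel $X$. Moreover $Y \theta = q^{-1} \theta' Y$, and so
$$q (\theta')^{n-1}Y = Y\theta^{n-1} = Y(X^{n-1}-qwY) = q(X^{n-1}-Yw)Y.$$
Altogether we have
\begin{gather}
\theta w = X^{n-1}-q^{-1}Y^{n-1}, \qquad \theta^{n-1} = X^{n-1}-qwY = Y^{n-1}+wX, \label{eq:w1} \\
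(\theta')^{n-1} = X^{n-1}-Yw. \label{eq:w2}
\end{gather}

Substitute $X=sx$ and $Y=ty$, and define
$$\rho^{2j} = \begin{pmatrix} 1 & stw \end{pmatrix}, \qquad \rho^{2j+1} = \begin{pmatrix} s & t \end{pmatrix}.$$
The identities \eqref{eq:w1} say that $\rho \colon \pi^*D(M) \to C(M)$ is a chain map. It is surjective. Its kernel is $M(nj-n)$ in degree $2j$, embedded by the column $(-stw,1)$, and $M(nj-1)$ in degree $2j+1$, embedded by the column $(-t,s)$. Applying the differential to these two columns gives second entries $s(X^{n-1}-Yw)$ and $X+qY$, respectively. By \eqref{eq:w2}, the differential of $\Ker \rho$ is therefore $(\theta')^{n-1}$ in even degrees and $\theta'$ in odd degrees.

Thus $\Ker \rho$ is obtained from $C(M)$ by pulling back along $(s:t) \mapsto (s:qt)$, tensoring with $\OO(-1)$, and raising the cohomological degree by one. Hence $\mathcal{H}^j(\Ker \rho) \simeq \OO(\ell_{j-1}(M)-1)$. The connecting homomorphisms in the long exact cohomology sequence have the form $\OO(\ell_j(M)) \to \OO(\ell_j(M)-1)$, and so they are zero. Since $\pi^*$ is exact, the lemma follows.
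\end{proof}

The fact that the middle term is a pullback along $\pi$ is restrictive enough to settle the case of two generators.

\begin{proposition}\label{prop:twogenerators}
If $c=2$ and $M$ has stable constant Jordan type $[a]$, then $M$ is the direct sum of a syzygy of $k$ and a free module.
\end{proposition}

\begin{proof}
Write $\ell_j = \ell_j(M)$ and $\mathcal{D}^j = \mathcal{H}^j(D(M))$. Since $\pi$ is faithfully flat of degree $n$, Lemma \ref{lem:ranktwo} shows that $\mathcal{D}^j$ is a vector bundle of rank two, with
$$n \deg \mathcal{D}^j = \ell_{j-1}+\ell_j-1.$$
By Lemma \ref{lem:degrees}, the degree of $\mathcal{D}^j$ increases by one when $j$ does, so it equals $-1$ for some $j$. After replacing $M$ by $\Omega^{-j}(M)$, and $a$ by the size of the nonprojective block of that module, we may assume that $\deg \mathcal{D}^0=-1$. As $\ell_{-1} = \ell_0+a-n$, this means that
$$2 \ell_0 = 1-a.$$
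In particular $\ell_{-1} < \ell_0 \le 0$.

A bundle of rank two and degree $-1$ on $\PP^1$ has Euler characteristic $1$, so $\mathcal{D}^0$ has a nonzero global section $\xi$. The line bundle $\OO(\ell_{-1}-1)$ has no nonzero sections, and hence the image of $\pi^* \xi$ in $\OO(\ell_0)$ is nonzero. This forces $\ell_0=0$ and $a=1$, and the image of $\pi^* \xi$ vanishes nowhere.

The sheaf $\Im d^{-1}$ is a quotient of $M(-1) \oplus M(-1)$, so $\Ho^1(\PP^1, \Im d^{-1})=0$. Therefore $\xi$ lifts to a global section of $\Ker d^0 \subseteq M(0) \oplus M(-1)$. Such a section has the form $(m,0)$, with $m \in M$ and $xm=ym=0$. Its image $m$ under $\rho^0$ represents a nowhere vanishing section of $\mathcal{H}^0(C(M))$, which means that $m \notin u_{\lambda}^{n-1}M$ for all $\lambda \neq 0$. Since $a=1$, it follows that $M/km$ is free over every $k[u_{\lambda}]$. By (V1) it is a free $A$-module, and so $M \simeq k \oplus M/km$.
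\end{proof}

To pass to more generators, we use the lines in $\PP^{c-1}$ through the point corresponding to $x_c$. Each of them comes from a subalgebra isomorphic to $A^2_q$.

\begin{theorem}\label{thm:oneblock}
Suppose that $k$ is algebraically closed and $c \ge 2$. If an $A^c_q$-module $M$ has stable constant Jordan type $[a]$ for some $1 \le a \le n-1$, then $M$ is the direct sum of a syzygy of $k$ and a free module. In particular, $a=1$ or $a=n-1$.
\end{theorem}

\begin{proof}
Put $y=x_c$, and let $B \simeq A^{c-1}_q$ be the subalgebra generated by $x_1, \dots, x_{c-1}$. For $0 \neq \mu \in k^{c-1}$ we have $u_{\mu}y=qyu_{\mu}$. Since $A = \bigoplus_{j<n} By^j$, the subalgebra $A_{\mu}$ generated by $u_{\mu}$ and $y$ is isomorphic to $A^2_q$. By (V1) for $A_{\mu}$, the module $A$ is free over $A_{\mu}$. Restriction to $A_{\mu}$ therefore commutes with syzygies, up to free summands.

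By Proposition \ref{prop:twogenerators}, the restriction of $M$ to $A_{\mu}$ is the sum of a free module and $\Omega^{i}_{A_{\mu}}(k)$ for some $i$. The complex $C(M|_{A_{\mu}})$ is the restriction of $C(M)$ to a line, so $\ell_0(M|_{A_{\mu}}) = \ell_0(M)$. By Lemma \ref{lem:degrees}, the integer $i$ does not depend on $\mu$. Replacing $M$ by $\Omega^{-i}(M)$, we may assume that for every $\mu$ there is a decomposition
$$M = ke_{\mu} \oplus F_{\mu}$$
over $A_{\mu}$, with $F_{\mu}$ free.

The $B$-submodule $y^{n-1}M$ equals $y^{n-1}F_{\mu}$, and so it is free over $k[u_{\mu}]$ for every $\mu$. By (V1) it is free, hence injective, over $B$. It has codimension one in the $B$-module $\{ m \in M \mid ym=0 \}$, and thus has a complement $km$ there. Then $m \in \Soc M$ and $m \notin y^{n-1}M$. Since $\Soc F_{\mu} \subseteq y^{n-1}M$, the element $m$ does not lie in $F_{\mu}$, and so $M/km \simeq F_{\mu}$ over $A_{\mu}$. Every $u_{\lambda}$ is a linear combination of $y$ and some $u_{\mu}$. Hence $M/km$ is free by (V1), and $M \simeq k \oplus M/km$.
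\end{proof}

\section{Twisted modules}\label{sec:twists}

We continue to assume that $k$ is algebraically closed. Let $T = (k^{\times})^c$, and let $G \subseteq T$ be the finite subgroup of elements whose coordinates are powers of $q$. An element of $T$ is a \emph{scalar} if all its coordinates are equal. For $g \in T$, the \emph{twist} ${_gM}$ is the vector space $M$ with $x_i$ acting as $g_ix_i$. Clearly $\V^r({_gM}) = g^{-1}\V^r(M)$, and so (V3) gives
\begin{equation}\label{eq:twistvariety}
\V({_gM}) = g^{-n}\V(M).
\end{equation}
For $I \subseteq \{1, \dots, c\}$, let $A_I$ be the subalgebra generated by the $x_i$ with $i \in I$, and let $k^I \subseteq k^c$ be the corresponding coordinate subspace. The algebra $A$ is free over $A_I \simeq A^{|I|}_q$ on both sides, and $A_{\emptyset}=k$.

Our first lemma says that induced modules are built from twists.

\begin{lemma}\label{lem:filtration}
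For every $A$-module $X$ and every $I$, the module $A \otimes_{A_I} X$ has a filtration with factors of the form ${_{\gamma}X}$, $\gamma \in G$, in which the top factor is $X$. For $I = \emptyset$, all the $\gamma$ can be taken to be scalars.
\end{lemma}

\begin{proof}
Suppose first that $I$ omits a single index $r$, and put $y=x_r$. Define $\gamma \in G$ by $\gamma_i=q$ for $i \le r$ and $\gamma_i=q^{-1}$ for $i>r$. Let $L$ and $R$ denote left and right multiplication by $y$ on $A \otimes_{A_I} A$, and define
$$e_0 = 1 \otimes 1, \qquad e_{j+1} = (L-q^jR)e_j.$$
Then $e_j$ is a linear combination of the elements $y^b \otimes y^{j-b}$, in which $y^j \otimes 1$ has coefficient $1$. Hence $e_0, \dots, e_{n-1}$ is a basis of $A \otimes_{A_I} A$ as a right $A$-module, and $e_n=0$ by \eqref{eq:product}. Furthermore,
$$x_ie_j = \gamma_i^je_jx_i \quad (i \neq r), \qquad ye_j = \gamma_r^je_jy+e_{j+1}.$$
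The right submodules $\sum_{b \ge j} e_bA$ are therefore subbimodules. Tensoring with $X$ gives a filtration of $A \otimes_{A_I} X$ whose factors, from the top, are ${_{\gamma^j}X}$ for $0 \le j \le n-1$. Note that $\gamma$ is a scalar when $r=c$.

In general we use descending induction on $|I|$. Let $J$ be obtained by adding one index to $I$. The case just treated, applied to $A_I \subseteq A_J$, filters $A_J \otimes_{A_I} X$ by restrictions of twists of $X$. Apply the exact functor $A \otimes_{A_J} -$, and then the induction hypothesis to each factor. Along the chain $\emptyset \subset \{1\} \subset \{1,2\} \subset \cdots$, only scalars are needed.
\end{proof}

As a consequence, the vanishing of finitely many stable homomorphism spaces bounds the varieties of the modules. The proof of the inequality is modeled on Miller's argument in \cite{Miller} for the complexity of a tensor product over a commutative ring.

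\begin{lemma}\label{lem:orthogonal}
Let $M$ and $N$ be nonzero $A$-modules with $\sthom_A(M,{_{\gamma}N})=0$ for all $\gamma \in G$. Then for every $I \subseteq \{1, \dots, c\}$,
$$\dim \left( \V(M) \cap k^I \right) + \dim \left( \V(N) \cap k^I \right) \le |I|.$$
\end{lemma}

\begin{proof}
The class of modules $X$ with $\sthom_A(X,{_{\gamma}N})=0$ for all $\gamma \in G$ is closed under extensions, direct summands and twists by $G$. By Lemma \ref{lem:filtration}, it is closed under $A \otimes_{A_I} -$. It is also closed under $\Omega^1$, since the same lemma gives a surjection from the free module $A \otimes_k X$ onto $X$ whose kernel is filtered by twists of $X$. Therefore
$$\Ext^i_{A_I}(M,{_{\gamma}N}) \simeq \sthom_A \left( \Omega^i(A \otimes_{A_I} M), {_{\gamma}N} \right) = 0$$
for all $i \ge 1$ and $\gamma \in G$. We may assume that $I$ is nonempty. By (V3), the support variety of $M$ over $A_I$ is $\V(M) \cap k^I$, and similarly for $N$. After renaming $A_I$ as $A$, it remains to deduce $\dim \V(M) + \dim \V(N) \le c$ from the vanishing of these Ext groups.

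For $A$-modules $X$ and $Y$, put
$$\Phi(X,Y) = \bigoplus_{\gamma \in G} \Hom_A(X,{_{\gamma}Y}).$$
Define $\sigma_i \in G$ to have $j$th coordinate $q^{-1}$, $1$ or $q$ according as $j<i$, $j=i$ or $j>i$. Composition with multiplication by $x_i$ on $Y$ maps the summand indexed by $\gamma$ to the one indexed by $\gamma \sigma_i$. These operators make $\Phi(X,Y)$ an $A$-module, functorially in $X$ and $Y$. The module $\Phi(A,A)$ is free of rank $|G|$, on the maps sending $1$ to $1$ in the various summands. Consequently, if $X$ and $Y$ are free, then $\Phi(X,Y)$ is free, and its radical is $\Phi(X, \ra Y)$.

Let $P$ be a minimal projective resolution of $M$, and $Q$ a minimal injective resolution of $N$. The total complex of $\Phi(P,Q)$ has cohomology $\bigoplus_{\gamma} \Ext_A^*(M,{_{\gamma}N})$, and so it is an injective resolution of $\Phi(M,N)$. It is minimal, because its differential takes values in the radical. Comparing ranks, we see that the Hilbert series of $\Ext_A^*(k,\Phi(M,N))$ is $|G|$ times the product of those of $\Ext_A^*(M,k)$ and $\Ext_A^*(k,N)$. By (V2), the last two series have poles at $1$ of orders $\dim \V(M)$ and $\dim \V(N)$, whereas the first has a pole of order at most $c$.
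\end{proof}

Next, we fix a module $M$ and assemble its twists into a family. Let $S = k[t_1^{\pm 1}, \dots, t_c^{\pm 1}]$ be the coordinate ring of $T$, and let $\widetilde{M}$ be the infinite dimensional module $M \otimes_k S$, on which $x_i$ acts as $x_i \otimes t_i$. For an $A$-module $X$ with complete resolution $P_X$, put
$$E^i(X) = \Ho^i \Hom_A(P_X, \widetilde{M}) \simeq \sthom_A(\Omega^i(X), \widetilde{M}) \qquad (i \in \mathbb{Z}).$$
Here $\Hom_A(P_X, \widetilde{M})$ is a complex of finitely generated free $S$-modules, whose fibre at $g \in T$ is $\Hom_A(P_X,{_gM})$. For $i \ge 1$ we have $E^i(X) = \Ext_A^i(X, \widetilde{M})$. A composition series of $M$ gives a filtration of $\widetilde{M}$ with factors $k \otimes_k S$. By (V2), it follows that $\Ext_A^*(X, \widetilde{M})$ is finitely generated over $S \otimes_k H$.

Let $\p$ be a prime ideal of $S$. We call $X$ \emph{$\p$-finite} if $E^i(X)_{\p}$ has finite length over $S_{\p}$ for all $i$ greater than or equal to some $i_0 \ge 1$. In this case, we denote by $r(X)$ the order of the pole at $v=1$ of
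$$\sum_{i \ge i_0} \length E^i(X)_{\p} \, v^i,$$
with $r(X)=0$ if the series is a polynomial. When $r(X) \ge 1$, it is the Krull dimension of $\bigoplus_{i \ge i_0} E^i(X)_{\p}$ over $S_{\p} \otimes_k H$.

The next lemma bounds the gaps in this cohomology. Over commutative complete intersections, bounds of the first kind go back to Jorgensen \cite{Jorgensen}, and the gain of one degree from the vanishing of a Herbrand difference is due to Celikbas and Dao \cite{CelikbasDao}. In our situation, that vanishing comes from Lemma \ref{lem:filtration}.

\begin{lemma}\label{lem:gaps}
Let $X$ be a $\p$-finite module with $E^*(X)_{\p} \neq 0$, and suppose that $E^i(X)_{\p}=0$ for $b$ consecutive integers $i$, where $b \ge 0$.

(1) We have $r(X) \ge 1$ and $b \le r(X)$.

(2) If $\p$ is stable under the automorphism $\tau$ of $S$ that multiplies every $t_i$ by $q$, then $b \le r(X)-1$.
\end{lemma}

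\begin{proof}
Write $F^i(X) = E^i(X)_{\p}$. For $\zeta \in H$ of degree two, the triangle in (V4) gives exact sequences
\begin{equation}\label{eq:koszul}
F^{i-1}(X) \xrightarrow{\zeta} F^{i+1}(X) \to F^i(X_{\zeta}) \to F^i(X) \xrightarrow{\zeta} F^{i+2}(X).
\end{equation}
Suppose that $r(X)=0$, and let $i$ be the largest integer with $F^i(X) \neq 0$. By \eqref{eq:koszul}, it is also the largest integer with $F^i(X_{\zeta}) \neq 0$. Applying this successively to $\eta_1, \dots, \eta_c$, we reach a module on which $F^i$ is nonzero. But that module is free by (V4), (V3) and (V1), a contradiction. Thus $r(X) \ge 1$ for every $\p$-finite module with $F^*(X) \neq 0$.

There is an element $\zeta \in H$ of degree two that is injective on $F^i(X)$ for $i \gg 0$. Indeed, since $k$ is infinite, we may choose $\zeta$ outside the finitely many associated primes of $\bigoplus_{i \ge 1} F^i(X)$ that do not contain all the $\eta_j$. Then $F^i(X_{\zeta}) \simeq F^{i+1}(X)/\zeta F^{i-1}(X)$ for $i \gg 0$, so $X_{\zeta}$ is $\p$-finite and $r(X_{\zeta}) = r(X)-1$. By \eqref{eq:koszul}, the cohomology $F^*(X_{\zeta})$ vanishes in at least $b-1$ consecutive degrees.

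After $r(X)-1$ such steps we obtain a module $Y$ with $r(Y)=1$, for which $F^*(Y)$ vanishes in at least $b-r(X)+1$ consecutive degrees. One more step gives $r(Y_{\zeta})=0$, and then $F^*(Y_{\zeta})=0$ by the first paragraph. Hence $F^i(Y) \simeq F^{i+2}(Y)$ for all $i \in \mathbb{Z}$. As $F^*(Y)$ is nonzero, it cannot vanish in two consecutive degrees. This proves (1).

For (2), we show that $F^0(Y)$ and $F^1(Y)$ have the same length, so that $F^*(Y)$ vanishes in no degree at all. Consider the $\p$-finite modules $N$ with $r(N) \le 1$, that is, those for which the lengths of the $F^i(N)$ are eventually bounded. For such a module, the number
$$\chi(N) = \length F^{2i}(N) - \length F^{2i+1}(N)$$
is independent of $i \gg 0$. This class of modules is closed under extensions. Moreover, $\chi$ is additive on short exact sequences in the class, because the alternating sum of the lengths over an arbitrarily long stretch of the long exact sequence, in high degrees, stays bounded.

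Write ${_qY}$ for the twist of $Y$ by the scalar $q$. The map $1 \otimes \tau$ is a $\tau$-semilinear isomorphism of $A$-modules $\widetilde{M} \to {_q\widetilde{M}}$. It induces semilinear isomorphisms between $E^i({_qY})$ and $E^i(Y)$. Since $\p$ is stable under $\tau$, their localizations at $\p$ have the same length. Thus all twists of $Y$ by scalars in $G$ lie in our class, and have the same value of $\chi$. By Lemma \ref{lem:filtration}, the free module $A \otimes_k Y$ is filtered by $n^c$ such twists, and so $0 = \chi(A \otimes_k Y) = n^c \chi(Y)$.
\end{proof}

\section{Stable endomorphism rings}\label{sec:stableend}

We now turn to modules with a one-dimensional stable endomorphism ring, and first show that they are isomorphic to all their twists. Such invariance is known for modules without self-extensions, and was used in that form by Xia in \cite{Xia}. The modules considered here can have self-extensions, and a different argument is needed. We show that if the identity map does not extend to nearby twists, then the cohomology of the family has a longer gap than Lemma \ref{lem:gaps} allows.

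\begin{proposition}\label{prop:invariant}
Suppose that $k$ is algebraically closed, and let $M$ be an $A$-module without nonzero free summands such that $\dim_k \stend_A(M)=1$. Then ${_gM} \simeq M$ for every $g \in T$.
\end{proposition}

\begin{proof}
The hypotheses imply that $M$ is indecomposable and not free. Let $\m \subseteq S$ be the maximal ideal of the identity element of $T$, and consider the complex $\Hom_A(P_M, \widetilde{M})_{\m}$. After splitting off finitely many contractible summands, we obtain a homotopy equivalent complex $K$ of finitely generated free $S_{\m}$-modules, in which the differentials $d^{-1}$ and $d^0$ have entries in the maximal ideal. Since $\Ho^0(K/\m K) = \stend_A(M)$, the module $K^0$ has rank one.

Suppose that $d^0=0$. Then the specialization map $E^0(M) \to \stend_A(M)$ is surjective. So there is an $A$-homomorphism $f \colon M \to \widetilde{M}$, with specializations $f_g \colon M \to {_gM}$, such that $f_1$ is stably the identity. As $\End_A(M)$ is local, $f_1$ is invertible. Then $f_g$ is invertible for all $g$ in a dense open subset of $T$. The elements $g$ with ${_gM} \simeq M$ form a subgroup containing this subset, and this subgroup must be $T$.

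It remains to rule out the case $d^0 \neq 0$. In this case $d^0$ is injective, because $S_{\m}$ is a domain and $K^0$ has rank one. In particular $E^0(M)_{\m}=0$. We derive a contradiction in three steps.

\emph{Step 1: the support of the cohomology is small.} The complex $\Hom_A(P_M, \widetilde{M})$ is exact in degree zero over the fraction field of $S$. The same then holds for its fibres over a dense open subset $U \subseteq T$, so that $\sthom_A(M,{_gM})=0$ for $g \in U$. Choose $g \in \bigcap_{\gamma \in G} \gamma U$, and apply Lemma \ref{lem:orthogonal} with $N = {_gM}$. Writing $Z = \V(M)$ and using \eqref{eq:twistvariety}, we obtain
\begin{equation}\label{eq:half}
2 \dim (Z \cap k^I) \le |I| \quad \text{for all } I.
\end{equation}
Consider the closed set
$$W = \{ (g,z) \in T \times k^c \mid z \in Z \text{ and } g^nz \in Z \}.$$
Let $W_I$ be the part of $W$ where the nonzero coordinates of $z$ are those indexed by $I$. The map $(g,z) \mapsto (z,g^nz)$ sends $W_I$ to $(Z \cap k^I)^2$, and its nonempty fibres have dimension $c-|I|$. Hence $\dim W \le c$ by \eqref{eq:half}.

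We claim that $W$ contains the support of the $S \otimes_k H$-module $\Ext_A^*(M, \widetilde{M})$. Let $(g,z)$ be a closed point of this support, and put
$$N_j = \widetilde{M}/(t_1-g_1, \dots, t_j-g_j)\widetilde{M} \qquad (0 \le j \le c),$$
so that $N_0 = \widetilde{M}$ and $N_c = {_gM}$. The exact sequences
\begin{equation}\label{eq:specialize}
0 \to N_{j-1} \xrightarrow{t_j-g_j} N_{j-1} \to N_j \to 0
\end{equation}
show that each $\Ext_A^*(M,N_j)$ is finitely generated over $S \otimes_k H$, and contains the quotient of $\Ext_A^*(M,N_{j-1})$ by $t_j-g_j$. By Nakayama's lemma, $(g,z)$ lies in the support of all these modules. Thus $z \in \V(M,{_gM}) \subseteq Z \cap g^{-n}Z$, as claimed.

\emph{Step 2: the cohomology has a gap.} If $E^i(M)_{\m}$ were zero for all $i \ge 1$, then the sequences \eqref{eq:specialize} for $g=1$ would give $\Ext_A^i(M,M)=0$ for all $i \ge 1$. This would make $\V(M)$ trivial and $M$ free. We may therefore choose a prime $\p \subseteq \m$ that is minimal with the property that $E^i(M)_{\p} \neq 0$ for some $i \ge 1$. Then $E^i(M)_{\p}$ has finite length for all $i \ge 1$, so $M$ is $\p$-finite.

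Let $h$ be the dimension of the regular local ring $S_{\p}$. The complex of free modules
$$0 \to K^0_{\p} \to K^1_{\p} \to \cdots \to K^h_{\p}$$
has cohomology of finite length in all degrees less than $h$; in degree zero this holds because $d^0$ is injective. The acyclicity lemma of Peskine and Szpiro \cite[Lemme 1.8]{PeskineSzpiro} says that, over a local ring of depth $h$, such a complex is exact in those degrees. Therefore
$$E^i(M)_{\p}=0 \quad \text{for } 0 \le i \le h-1.$$
By Lemma \ref{lem:gaps}(1), the integer $r = r(M)$ satisfies $r \ge 1$ and $r \ge h$.

\emph{Step 3: comparing dimensions.} The module $\bigoplus_{i \ge 1} E^i(M)_{\p}$ has Krull dimension $r$, and is annihilated by a power of $\p$. Its support therefore contains a prime of $S \otimes_k H$ lying over $\p$, whose residue field has transcendence degree $r$ over that of $\p$. By Step 1, this prime defines an irreducible closed subset $W'$ of $W$, and
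$$c \ge \dim W' = r + \dim S/\p = r+c-h \ge c.$$
Hence $r=h$, and $W'$ is an irreducible component of $W$.

Since $Z$ is a cone, the connected group $k^{\times}$ acts on $W$ by $\alpha \cdot (g,z) = (\alpha g,z)$, and so it preserves the component $W'$. The zero set of $\p$ is the closure of the image of $W'$ in $T$, and is therefore stable under scalars. In particular, $\p$ is stable under $\tau$. Lemma \ref{lem:gaps}(2) now gives $h \le r-1$, a contradiction.
\end{proof}

Once the twists are known to be isomorphic, the condition on stable endomorphisms passes to the subalgebras $A_I$.

\begin{lemma}\label{lem:restriction}
Let $M$ be an $A$-module with $\dim_k \stend_A(M) \le 1$ and ${_{\gamma}M} \simeq M$ for all $\gamma \in G$. Then $\dim_k \stend_{A_I}(M) \le 1$ for every $I$.
\end{lemma}

\begin{proof}
The hypothesis on twists is inherited by restrictions, so by induction we may assume that $I$ omits a single index $r$. Put $B=A_I$ and $y=x_r$. Let $\sigma \in G$ be given by $\sigma_r=1$ and $x_iy = \sigma_iyx_i$ for $i \neq r$. Denote by $\mathcal{P}$ the space of $B$-homomorphisms ${_{\sigma}M} \to M$ that factor through a free $B$-module. Since ${_{\sigma}M} \simeq M$, we have
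$$\dim_k \stend_B(M) = \dim_k \End_B(M) - \dim_k \mathcal{P}.$$

Multiplication by $y$ is an $A$-homomorphism ${_{\sigma}M} \to M$. Its composite with an isomorphism $M \to {_{\sigma}M}$ has image in $\ra M$, and so it is nilpotent. As $\stend_A(M)$ is $k$ or zero, this composite is stably zero, and hence multiplication by $y$ belongs to $\mathcal{P}$. Consequently $\partial(f) = yf-fy$ defines a linear map
$$\partial \colon \End_B(M) \to \mathcal{P},$$
whose kernel is $\End_A(M)$.

For a linear operator $f$ on an $A$-module, put $\Tr(f) = \sum_{j=0}^{n-1} y^jfy^{n-1-j}$. Then $\Tr(\partial(f)) = y^nf-fy^n=0$. We claim that $\Tr(\mathcal{P})$ contains every $A$-endomorphism of $M$ that factors through a free module. Using $A = \bigoplus_{j<n} y^jB$, define $f_0 \colon A \to A$ by $f_0(y^{n-1}b)=b$, and $f_0(y^jb)=0$ for $j<n-1$, where $b \in B$. This is a $B$-homomorphism ${_{\sigma}A} \to A$, because $\sigma^n=1$, and $\Tr(f_0)$ is the identity. Given $A$-homomorphisms $\alpha \colon M \to A$ and $\beta \colon A \to M$, we therefore have $\beta f_0 \alpha \in \mathcal{P}$ and $\Tr(\beta f_0 \alpha) = \beta \alpha$. This proves the claim, and we conclude that
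\begin{align*}
\dim_k \stend_A(M) &\ge \dim_k \Ker \partial - \dim_k \Tr(\mathcal{P}) \\
&\ge \dim_k \Ker \partial - \left( \dim_k \mathcal{P} - \dim_k \Im \partial \right) \\
&= \dim_k \stend_B(M). \qedhere
\end{align*}
\end{proof}

We can now prove the main theorem. The field $k$ is again arbitrary, and we denote its algebraic closure by $\bar{k}$.

\begin{theorem}\label{thm:main}
Let $c,n \ge 2$, and let $M$ be an $A^c_q$-module without nonzero free summands. Then the following are equivalent:

(1) $M \simeq \Omega^i(k)$ for some $i \in \mathbb{Z}$;

(2) $\bar{k} \otimes_k M$ has stable constant Jordan type $[1]$ or $[n-1]$;

(3) $\bar{k} \otimes_k M$ has stable constant Jordan type $[a]$ for some $1 \le a \le n-1$;

(4) $\stend_{A^c_q}(M)$ is one-dimensional.
\end{theorem}

\begin{proof}
Syzygies and stable endomorphism rings commute with extension of the field. The absence of free summands is also preserved, since it means that the socle of $A$ annihilates the module. By the Noether--Deuring theorem, two modules are isomorphic if they become so over $\bar{k}$. We may therefore assume that $k = \bar{k}$.

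The module $k$ satisfies (2) and (4), and both conditions are preserved by syzygies. Thus (1) implies (2) and (4). Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:oneblock}. It remains to show that (4) implies (3).

Assume (4). By Proposition \ref{prop:invariant}, we have ${_gM} \simeq M$ for all $g \in T$. Lemma \ref{lem:restriction} then gives $\dim_k \stend_{k[x_i]}(M) \le 1$, so each $x_i$ has at most one nonprojective block on $M$. For $\lambda \neq 0$, the number of nonprojective blocks of $u_{\lambda}$ on $M$ is
$$b(\lambda) = \dim_k M - \rank u_{\lambda} - \rank u_{\lambda}^{n-1}.$$
This function is upper semicontinuous, and it is constant on the orbits of $T$ in $k^c \setminus \{0\}$. The closure of every such orbit contains a standard basis vector, and so $b(\lambda) \le 1$ for all $\lambda \neq 0$.

Let $a$ be the remainder of $\dim_k M$ modulo $n$. If $a=0$, then $b(\lambda)=0$ for all $\lambda \neq 0$, and $M$ is free by (V1), contrary to (4). Hence $a \neq 0$, and every $u_{\lambda}$ has exactly one nonprojective block, of size $a$.
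\end{proof}

We end with two examples concerning the hypotheses. The first shows that the algebraic closure cannot be omitted from (2) and (3), even for indecomposable modules over an infinite field.

\begin{example}
Let $c=2$ and $n \ge 3$, and suppose that $k$ has a quadratic extension $k(\alpha)$. Let $L$ be the $k(\alpha)$-vector space with basis $e_0, \dots, e_{n-1}$, put $e_n=0$, and make $L$ an $A$-module through the $k(\alpha)$-linear operators
$$x_1e_j = \alpha q^je_{j+1}, \qquad x_2e_j = e_{j+1}.$$
For $0 \neq \lambda \in k^2$, the coefficients $\lambda_1 \alpha q^j + \lambda_2$ are all nonzero. Hence $u_{\lambda}$ has two blocks of size $n$ on the $k$-vector space $L$, and blocks of sizes $n-1$ and $n$ on $L/ke_{n-1}$. One of the indecomposable summands of this quotient has stable constant Jordan type $[n-1]$ over $k$, and its dimension is $n-1$ or $2n-1$. It is not a syzygy of $k$, since the dimension of every such syzygy is congruent to $\pm 1$ modulo $n^2$.
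\end{example}

The second example, which uses a well-known two-dimensional module, shows that the implication from (4) to (1) depends on the relation between $q$ and $n$.

\begin{example}
Let $\Lambda = k \langle x,y \rangle/(x^2,y^2,xy-\beta yx)$ with $\beta \neq 0,-1$, and let $M = \Lambda/\Lambda(x+y)$. The endomorphism ring of $M$ is spanned by the identity and the map sending the generator to the class of $x$. Since $(x+y)(y-\beta x)=0$, there is a homomorphism $M \to \Lambda$ sending the generator to $y-\beta x$. Its composite with the projection onto $M$ sends the generator to the class of $-(1+\beta)x$. Thus $\stend_{\Lambda}(M)$ is one-dimensional. However, $M$ has dimension two, whereas all the syzygies of $k$ have odd dimension.
\end{example}

\end{document}
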